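\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\Tot}{Tot}

\title{A Determinantal Formula for the Genus One Gromov-Witten Invariants of Local Calabi-Yau Manifolds}
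\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a local Calabi-Yau manifold, the total space of a vector bundle with ample dual over a smooth projective variety $Y$. We express the genus one Gromov-Witten potential of $X$ through the leading principal minors of one matrix of genus zero invariants. The bundle need not split, the Picard number is arbitrary, and $Y$ need not carry a torus action. For split bundles the result is a hypergeometric mirror formula, which for $Y=\PP^n$ is a theorem of X.~Hu. The proof uses the genus one Virasoro constraints of $Y$. We check that they hold for algebraic GKM manifolds, so the formula is unconditional for all local Calabi-Yau manifolds in the sense of Hu. In an appendix we compute a non-split example in terms of Ap\'ery's numbers.
\end{abstract}

\section{Introduction}

Since \cite{BCOV}, the genus one Gromov-Witten potential of a Calabi-Yau manifold has been expected to be a linear combination of logarithms of period determinants and discriminants; see \cite{KP,EFM} for higher dimensions. Zinger \cite{Z} proved a formula of this kind for projective hypersurfaces, and Popa \cite{Po} for complete intersections.

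Hu \cite{Hu} carried Zinger's method over to the local case. His localized standard versus reduced formula holds for all concave equivariant bundles over algebraic GKM manifolds. From it he derived a mirror formula for the bundles $\bigoplus\mathcal O(-a_k)$ over a projective space \cite[Theorem 1.2]{Hu}. Lho and Oh \cite{LO}, following \cite{KL}, extended that formula to the restrictions of such bundles to complete intersections. These results have two limitations.
\begin{enumerate}
\item They involve one K\"ahler parameter, and their proofs use the symmetry of the torus weights of a projective space. Hu points out that other GKM bases call for new techniques.
\item They require the bundle to split.
\end{enumerate}
Toric threefolds are covered by the remodeling theorem \cite{FLZ}. For a general GKM base one has Givental's formula \cite{G1}, but it is written in terms of the canonical coordinates and asymptotic solutions of the equivariant theory, which remain to be computed.

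We remove both limitations. Let $Y$ be a smooth complex projective variety of dimension $n\ge1$, and write $c_i=c_i(TY)$. Let $E$ be a vector bundle of rank $r\geq1$ on $Y$ such that
\begin{equation}\label{CY}
E^\vee\text{ is ample},\qquad c_1(E)+c_1=0 .
\end{equation}
Then $Y$ is Fano, and $E$ is concave: $H^0(C,f^*E)=0$ for every non-constant stable map $f$. For $d\neq0$ we therefore have vector bundles $\cU_g=R^1\pi_*f^*E$ on $\Mbar_{g,k}(Y,d)$, and the genus one invariants of $X=\Tot(E)$ are
\[
N_{1,d}=\int_{[\Mbar_{1,0}(Y,d)]^{\vir}}c_{\rm top}(\cU_1).
\]

Put $H=H^*(Y;\C)$ and $H^{(p)}=\bigoplus_qH^{p,q}(Y)$. Let $\mathbf A$ be an even operator on $H[[Q]]$ which is the identity modulo $Q$. We denote by $[\mathbf A]_p$ the superdeterminant of its leading block $H^{(\le p)}\to H/H^{(>p)}$, and we call
\[
\piv_p\mathbf A=[\mathbf A]_p/[\mathbf A]_{p-1},\qquad [\mathbf A]_{-1}=1,
\]
its $p$-th \emph{pivot}. With $\cU_0'=\ev_2^*E\oplus\cU_0$, define
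\begin{equation}\label{boldM}
\mathbf Ma=a+\sum_{d\ne0}(-1)^{c_1\cdot d}Q^d\,\ev_{2*}\Big(\frac{c(\cU_0'^{\,\vee})\,\ev_1^*a}{1-\psi_2}\cap[\Mbar_{0,2}(Y,d)]^{\vir}\Big),\qquad \cI_p=\piv_p\mathbf M .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{CY}, and assume that $Y$ satisfies the Virasoro constraints in genus one. Then
\begin{equation}\label{formula}
\sum_{d\neq0}N_{1,d}\,Q^d=\sum_{p=0}^n\kappa_p\log\cI_p,\qquad 
\kappa_p=\frac{n+r(r+1)-3(n-2p)^2}{48\,r}.
\end{equation}
Moreover $\cI_p=\cI_{n-p}$.
\end{theorem}

The Virasoro hypothesis is stated precisely as (Vir) in section 4.1. It holds when the big quantum cohomology of $Y$ is generically semisimple \cite{DZ,Liu,Te}, for instance for del Pezzo surfaces \cite{BM}. For complete intersections in projective space see \cite{GZZ,OAI}. A proof of the Virasoro conjecture in general has recently been announced in \cite{Vir}. Granting it, \eqref{formula} holds for every pair $(Y,E)$ satisfying \eqref{CY}. We have not checked that proof and do not use it. In the setting of \cite{Hu} we verify the hypotheses directly, in appendix A.

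\begin{corollary}\label{GKM}
Formula \eqref{formula} holds whenever \eqref{CY} holds and $Y$ has a torus action with finitely many fixed points. In particular it holds for every concave equivariant bundle $E$ with $c_1(E)+c_1=0$ over an algebraic GKM manifold.
\end{corollary}

For a general base, ampleness cannot be weakened to concavity. A non-torsion line bundle of degree zero on an elliptic curve is concave and has $\mathbf M=1$, but $N_{1,1}=1$.

When $E=\bigoplus_{k=1}^rL_k^{-1}$, the pivots are hypergeometric. We also write $L_k$ for $c_1(L_k)$. Let $\mathbf M^Y_0=1$, and for $d\ne0$ let
\[
\mathbf M^Y_da=\ev_{2*}\Big(\frac{\ev_1^*a}{1-\psi_2}\cap[\Mbar_{0,2}(Y,d)]^{\vir}\Big).
\]
These are the coefficients of the fundamental solution of the small quantum differential equation of $Y$. Put
\[
\mathbf A=\sum_dq^d\prod_{k=1}^r\prod_{i=1}^{L_k\cdot d}(-L_k-i)\;\mathbf M^Y_d,\qquad
\mathbf B=\sum_dq^d\prod_{k=1}^r\prod_{i=0}^{L_k\cdot d-1}(-L_k-i)\;\mathbf M^Y_d .
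\]
Let $j_d$ be the $H^0$-component of $\mathbf M_d^Y1$. The mirror map is $Q^d=q^de^{\mathsf m\,c_1\cdot d}$, where $\mathsf m=0$ if $r\ge2$, and
\[
\mathsf m=\sum_{d\neq0}(-1)^{c_1\cdot d}(c_1\cdot d-1)!\,j_d\,q^d\qquad\text{if }r=1.
\]

\begin{theorem}\label{split}
Under the assumptions of theorem \ref{main}, if $E=\bigoplus L_k^{-1}$, then
\[
\sum_{d\ne0}N_{1,d}\,Q^d=\frac{\mathsf m}{24}\int_Y(c_1c_{n-1}-c_n)+\sum_{p=0}^n\kappa_p\log\frac{\piv_p\mathbf A}{\piv_p\mathbf B}.
\]
\end{theorem}

For example, for $\mathcal O(-1)^{\oplus2}\to\PP^1$ we have $\mathbf B=1$, both pivots of $\mathbf A$ equal $(1-q)^{-1}$, and $\kappa_0=\kappa_1=1/24$. This gives the familiar $N_{1,d}=1/(12d)$. In section 5.2 we recover Hu's formula. For canonical bundles in low dimension the minors reduce to one period and one discriminant.

\begin{corollary}\label{low}
Let $E=K_Y$, where $Y$ is a del Pezzo surface, or a Fano threefold satisfying {\rm(Vir)}. Put $\varpi=\sum_d(-1)^{c_1\cdot d}(c_1\cdot d)!\,j_dq^d$ and $\Delta=\sdet(1+c_1\star_q)$, where $\star_q$ is the small quantum product of $Y$. Then
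\[
\sum_{d\ne0}N_{1,d}\,Q^d=\frac{\mathsf m}{24}\int_Y(c_1c_{n-1}-c_n)-
\begin{cases}
\frac12\log\varpi+\frac1{12}\log\Delta,&n=2,\\[2pt]
\log\varpi+\frac1{24}\log\Delta,&n=3.
\end{cases}
\]
\end{corollary}

Here is a non-split example, of dimension five.

\begin{corollary}\label{apery}
Let $\mathcal N$ be the null-correlation bundle on $\PP^3$, and let $E=\mathcal N(-2)$. Then
\[
\sum_{d\ge1}N_{1,d}\,Q^d=-\frac18\log(1-11Q-Q^2)-\frac12\log\sum_{d\ge0}Q^d\sum_{k=0}^d\binom dk^2\binom{d+k}k .
\]
\end{corollary}

To prove theorem \ref{main} we compute one two-point genus one descendant invariant of $X$ in two ways. Localization on $\PP(E\oplus\mathcal O)$, in curve classes for which every fixed graph has a single edge, shows that it does not depend on $Q$. On the other hand, one of its insertions comes from the operator that shifts the equivariant parameter. Because $X$ is Calabi-Yau, this operator agrees with a convergent sum of Virasoro operators, up to a scalar factor that depends on the degree. That dependence produces the derivative of $\sum N_{1,d}Q^d$. The other terms are genus zero traces, and they telescope to the pivots.

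The tools are due to others. Shift operators go back to Seidel and to Braverman, Maulik, Okounkov and Pandharipande, and we use Iritani's version \cite{I}. The quantized form of the Virasoro constraints is Givental's \cite{G2}. Transporting them along a loop group transformation is an idea of \cite{G2,CGT}. Relations obtained by localization on projective bundles were exploited by Fan and Lee \cite{FL}. The Fourier transform of section 5.3 is that of Iritani and Koto \cite{IK}.

Section 2 contains the genus zero identities, and section 3 the localization. In section 4 we bring in the Virasoro constraints and prove theorem \ref{main}. Theorem \ref{split} and corollary \ref{low} are proved in section 5. The two appendices prove corollaries \ref{GKM} and \ref{apery}.

\medskip
\noindent\textbf{Notations}:
\begin{enumerate}
\item $\C^*$ scales the fibres of $E$, with equivariant parameter $\lambda$. Equivariant Euler classes are denoted by $\mathbf e$, and $e(\lambda)=\mathbf e(E)=\sum_i\lambda^{r-i}c_i(E)$.
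\item $\rho:P=\PP(E)\to Y$ is the bundle of lines, and $\xi=c_1(\mathcal O_P(1))$. Thus $\xi$ is ample and $e(\xi)=0$.
\item $\str$ and $\sdet$ are the supertrace and the superdeterminant, and $[z^k]$ extracts the coefficient of $z^k$.
\item Classes in $H^{(p)}$ have degree $p$, the variables $\lambda$ and $z$ have degree $1$, and $Q$ has degree $0$. The operator $\mathsf p$ acts on $H^{(p)}$ as multiplication by $p$.
\item In sections 2--4 we fix a divisor class $D\in H^2(Y)$ and put $\theta Q^d=(D\cdot d)Q^d$. The symbol $\epsilon$ is a variable with $\epsilon^2=0$.
\end{enumerate}

\section{Genus zero generating functions and the shift operator}

\subsection{The equivariant theory of $X$}

We write $\langle\cdots\rangle_{g,k}$ for the invariants of $Y$ twisted by $\mathbf e(R\pi_*f^*E)^{-1}$, summed over $d$ with weight $Q^d$. The corresponding pairing is $(a,b)=\int_Yab/e(\lambda)$. We denote dual bases by $\phi_a,\phi^a$, and the quantum product by $\star_\tau$.

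Let $\cH=H[z^{\pm1}]((\lambda^{-1}))[[Q]]=\cH_+\oplus\cH_-$, split into nonnegative and negative powers of $z$. For $h\in\cH$ let $h^\flat=h_+|_{z=-\psi}$. Givental's cone $\mathcal L$ consists of the points
\begin{equation}\label{cone}
\ff=z+h+\sum_{k,a}\frac1{k!}\Big\langle h^\flat,\dots,h^\flat,\frac{\phi_a}{z-\psi}\Big\rangle_{0,k+1}\phi^a ,
\end{equation}
with $h$ in the formal neighbourhood of $0$ in $\cH_+$. Our $z$ is the negative of the one in \cite{CG}. We regard the genus one descendant potential $\cF=\sum_k\langle h^\flat,\dots,h^\flat\rangle_{1,k}/k!$ as a function on $\mathcal L$.

The fundamental solution $M_\tau=1+O(z^{-1})$ is defined by
\[
(M_\tau a,b)=(a,b)+\sum_k\frac1{k!}\Big\langle a,\tau,\dots,\tau,\frac b{z-\psi}\Big\rangle_{0,k+2}.
\]
It satisfies $z\partial_wM_\tau=M_\tau\,(w\star_\tau)$. The points of $\mathcal L$ have the form $\ff=zM_\tau v$ with $v\in\cH_+$, and the tangent space at such a point is $M_\tau\cH_+$ \cite{CG}.

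The genus one topological recursion relation gives the formula of Dijkgraaf and Witten \cite{DW},
\[
\cF(zM_\tau v)=\cF(zM_\tau1)-\tfrac1{24}\log\sdet(v_0\star_\tau),\qquad v_0=v|_{z=0}.
\]
Hence, for $\ff=zM_\tau v$ and $x\in\cH_+$,
\begin{equation}\label{DW}
d\cF_\ff(zM_\tau x)=-\tfrac1{24}\str\big((x_0\star_\tau)(v_0\star_\tau)^{-1}\big).
\end{equation}
In particular $d\cF_\ff$ vanishes on $z^2M_\tau\cH_+$.

We omit $\tau$ from the notation when it is $0$. By concavity,
\begin{equation}\label{M}
M(\lambda,z)=1+e(\lambda)M'(\lambda,z),\qquad M'a=\sum_{d\ne0}Q^d\,\ev_{2*}\Big(\frac{\mathbf e(\cU_0)\,\ev_1^*a}{z-\psi_2}\cap[\Mbar_{0,2}(Y,d)]^{\vir}\Big).
\end{equation}
The coefficient of each $Q^d$ in $M'$ is a polynomial in $\lambda$ and $z^{-1}$. Since $\cU_0'$ has rank $c_1\cdot d$, we have $\mathbf M=M(-1,1)$.

Virtual classes are algebraic and $c_1(E)+c_1=0$. So $M$ and $\star$ preserve our grading, as well as the usual cohomological one. With $C=D\star$, the divisor equation is the operator identity
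\begin{equation}\label{div}
(z\theta+D)\,M=M\,(z\theta+C).
\end{equation}
It shows that $C$ is polynomial in $\lambda$.

\subsection{The shift operator and the pivots}

Define an automorphism of $\cH$, of degree $r$, by
\[
(\cS h)(\lambda)=e(\lambda)\,h(\lambda-z),\qquad(\cS^{-1}h)(\lambda)=\frac{h(\lambda+z)}{e(\lambda+z)}.
\]
Since $E^\vee$ is ample, $X$ is projective over an affine cone, and \cite[Theorem 3.14]{I} applies. It says that for $\tau=\sum t_i\alpha_i$ with $\alpha_i\in H[\lambda]$, the operator
\[
\bS_\tau=M_\tau^{-1}\cS M_\tau
\]
preserves $H[\lambda,z][[Q,t]]$. This operator commutes with the quantum connection. Hence $S_\tau=\bS_\tau|_{z=0}$ commutes with all quantum multiplications, so it is itself one. Also $\bS_\tau\equiv\cS$ modulo $(Q,t)$, so $\bS_\tau^{-1}$ preserves $\cH_+$.

Let $W_p=\bigoplus_{j\le p}\lambda^{p-j}H^{(j)}[[Q]]$ be the degree $p$ part of $H[\lambda][[Q]]$. Thus $W_{-1}=0$ and $W_{n+1}=\lambda W_n$. We put $\cI_j=1$ for $j>n$.

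\begin{lemma}\label{pivots}
The operator $T=e(\lambda)^{-1}S$ restricts to an automorphism of each $W_p$, and
\[
\sdet(T|W_p)=\cI_0\cdots\cI_p,\qquad \cI_j=\cI_{n-j}\quad(0\le j\le n).
\]
The operator $K=\bS^{-1}S$ preserves $H[\lambda,z][[Q]]$.
\end{lemma}

\begin{proof}
Put $M^c=e(\lambda)^{-1}Me(\lambda)=1+M'e(\lambda)$, and define $\mathbb T$ by
\begin{equation}\label{LU}
M(\lambda-z,z)=M^c(\lambda,z)\,\mathbb T(\lambda,z).
\end{equation}
Then $\mathbb T$ is polynomial in $\lambda$, has degree zero, and is $1$ modulo $Q$. We have $\bS=e(\lambda)\,\mathbb T\exp(-z\partial_\lambda)$. So $\mathbb T$ is also polynomial in $z$, and $T=\mathbb T(\lambda,0)$. It follows that $T$ is an automorphism of $W_p$, and that $K=\exp(z\partial_\lambda)\,\mathbb T^{-1}T$ preserves polynomials.

By homogeneity $\mathbb T$ preserves the filtration $H^{(\le p)}$. Its diagonal blocks $T_j$, acting on $H^{(j)}$, depend on neither $\lambda$ nor $z$. Thus $\sdet(T|W_p)=\prod_{j\le p}\sdet T_j$.

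Now put $\lambda=0$ and $z=1$ in \eqref{LU}. The operator $M^c(0,1)-1$ strictly raises the degree in $H$, so \eqref{LU} becomes a block triangular factorization of $\mathbf M$. Therefore $\cI_j=\sdet T_j$.

Finally, $S$ is self-adjoint for $(\,,)$, so $T$ is self-adjoint for the Poincar\'e pairing of $Y$. Hence $T_{n-j}$ is the transpose of $T_j$.
\end{proof}

\subsection{Some traces}

Write $K=1+zK_1+z^2K_2+\cdots$, where $K_i:W_p\to W_{p-i}$. Put
\[
\iota_j=\theta\log\cI_j,\qquad\nu=\lambda^{-1}\str C .
\]

\begin{lemma}\label{traces}
We have
\[
\nu=-\sum_{j=0}^n\iota_j,\qquad
\str_{W_n}(K_1C)=-\sum_{j=0}^n(n+1-j)\,\iota_j,\qquad
\str_{W_n}(\lambda K_2C)=-\sum_{j=0}^n\binom{n+1-j}2\iota_j .
\]
\end{lemma}

\begin{proof}
From $K\lambda=(\lambda+z)K$ we get
\[
[K_1,\lambda]=1,\qquad[K_2,\lambda]=K_1 .
\]
By \eqref{div}, $\bS$ commutes with $z\theta+C$. Since $S$ commutes with $C$, this gives
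\[
(z\theta+C)K=K\big(z\theta+C+zT^{-1}\theta(T)\big).
\]
The coefficient of $z$ is $[C,K_1]=T^{-1}\theta(T)$.

Let $k_p=\str_{W_p}(K_1C)$ and $l_p=\str_{W_p}(\lambda K_2C)$. Then $k_{-1}=l_0=0$. By cyclicity of the supertrace and lemma \ref{pivots},
\[
k_p-k_{p-1}=\str_{W_p}[K_1,C]=-\sum_{j\le p}\iota_j,\qquad
l_{p+1}-l_p=\str_{W_p}([K_2,\lambda]\,C)=k_p .
\]
Summing over $p$ gives the second and third formulae. Since $W_{n+1}=\lambda W_n$, we also have $k_{n+1}=\str_{W_n}(\lambda^{-1}K_1\lambda C)=k_n+\nu$. This gives the first.
\end{proof}

\begin{lemma}\label{var}
Let $w=SD$, so that $w\star=SC$. Then $\partial_\epsilon\str(S_{\epsilon w}^{-1})=(r+1)\nu$.
\end{lemma}

\begin{proof}
We have $M_{\epsilon w}=M(1+\epsilon z^{-1}SC)$, and hence $\partial_\epsilon\bS^{-1}_{\epsilon w}=z^{-1}[\bS^{-1},SC]$. Write $\bS^{-1}=(S^{-1}+zR+\cdots)\exp(z\partial_\lambda)$, where $R$ is a matrix. At $z=0$ we obtain
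\[
\partial_\epsilon S_{\epsilon w}^{-1}=[R,SC]+S^{-1}\partial_\lambda(SC).
\]
By homogeneity $\lambda\partial_\lambda(SC)=(r+1)SC-[\mathsf p,SC]$. Since $S^{-1}$ commutes with $SC$, neither commutator contributes to the supertrace.
\end{proof}

\section{Fixed loci on the projective completion and their contributions}

Put
\[
\bg=\cS MD=M\,\bS D .
\]
It has degree $r+1$ and is tangent to $\mathcal L$ at $zM1$. By \eqref{cone}, tangency means that
\begin{equation}\label{tangent}
(\bg_-,b)=\Big\langle\bg^\flat,\frac b{z-\psi}\Big\rangle_{0,2}\qquad\text{for all }b\in H.
\end{equation}

\begin{proposition}\label{loc}
The series $\displaystyle\Big\langle\bg^\flat,\frac1{e(\lambda-\psi)}\Big\rangle_{1,2}$ does not depend on $Q$.
\end{proposition}

\begin{proof}
Let $\overline X=\PP(E\oplus\mathcal O)=X\sqcup P$. Its $\C^*$-fixed locus is $Y\sqcup P$. The one-dimensional orbit closures are the lines through the origin in the fibres. They are parametrized by $P$, and their tangent lines at the origin have equivariant first Chern class $u=\lambda-\xi$.

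Let $\beta_d$ be the sum of a class $d$ in the zero section and the class of a line in a fibre. Then $[P]\cdot\beta_d=1$. By \eqref{CY} we have $c_1(T\overline X)=(r+1)[P]$, so $\Mbar_{1,1}(\overline X,\beta_d)$ has virtual dimension $r+2$.

We have $\bg_+=e(\lambda)A$, where $A=(M(\lambda-z,z)D)_+$ is a linear combination of $\lambda$, $z$ and divisor classes with coefficients in $\C[[Q]]$. Let $[Y]$ be the equivariant class of the zero section. Then $[Y]A^\flat$ has degree $r+1$. Since the moduli spaces are proper,
\begin{equation}\label{vanish}
\sum_dQ^d\int_{[\Mbar_{1,1}(\overline X,\beta_d)]^{\vir}}\ev_1^*[Y]\;A^\flat=0 .
\end{equation}

We compute \eqref{vanish} by virtual localization \cite{GP}. Only fixed maps whose marked point goes to $Y$ contribute, and on them the integrand is $\bg^\flat$. The divisor $P$ has degree $0$ on curves in $Y$, and degree $k$ on a $k$-fold cover of a line in a fibre. It has positive degree on every curve in $P$, because $\xi$ is ample. So such a fixed map has exactly one edge, the edge has degree one, and everything mapped to $P$ is contracted. There are two types.

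\emph{Type A: the genus one part lies over $Y$.} The fixed locus is $\Mbar_{1,2}(Y,d)\times_YP$. A line in a fibre is unobstructed, and all its deformations through a given point of $Y$ are fixed. Hence the only factor beyond the twisted theory of $Y$ is $1/(u-\psi_2)$, which comes from smoothing the node. We have
\[
\rho_*\frac1{\lambda-\psi-\xi}=\frac1{e(\lambda-\psi)}.
\]
So the type A contributions add up to the series in the proposition.

\emph{Type B: a contracted genus one curve is attached to the edge over $P$.} At that end there are three factors. They come from moving the node along the edge, from smoothing the node, and from the Hodge bundle $\mathbb E$. Together they give the class
\[
\Theta=\int_{\Mbar_{1,1}}\frac{\mathbf e(\mathbb E^\vee\otimes T\overline X|_P)}{(-u)(-u-\psi)}\in H^*(P)[\lambda^{\pm1}],
\]
which does not depend on $d$.

For $d\neq0$ the fixed locus is $\Mbar_{0,2}(Y,d)\times_YP\times\Mbar_{1,1}$. By \eqref{tangent}, these loci contribute
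\[
\Big\langle\bg^\flat,\rho_*\frac\Theta{u-\psi}\Big\rangle_{0,2}=\int_P\Theta\,\frac{\bg_-|_{z=u}}{e(\lambda)} .
\]
For $d=0$ the marked point is the end of the edge. Then $\psi_1=-u$, and the point can move in the normal bundle $E$ of $Y$. So this locus contributes $\int_P\Theta\,\bg_+|_{z=u}/e(\lambda)$.

By \eqref{M} and $e(\xi)=0$,
\[
\frac{\bg|_{z=u}}{e(\lambda)}=M(\lambda-u,u)D=M(\xi,u)D=D .
\]
The type B contributions therefore add up to $\int_P\Theta D$. This does not depend on $Q$, and the proposition follows from \eqref{vanish}.
\end{proof}

\section{Virasoro constraints and the genus one formula}

\subsection{Symmetries in genus one}

Let $\mathcal Z=\exp\sum_g\hbar^{g-1}\cF_g$ be the total descendant potential of $Y$, or of the equivariant theory of $X$. Let $\ell$ be an infinitesimally symplectic operator and $\widehat\ell$ its quantization \cite{G2}. We call $\ell$ a \emph{symmetry} if
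\[
\mathcal Z^{-1}\widehat\ell\,\mathcal Z=\text{const}+O(\hbar),
\]
where the constant does not depend on the descendant variables. Put
\[
\mathsf U=c_1-z\Big(z\partial_z+\mathsf p-\frac{n-1}2\Big).
\]
Up to signs and an additive constant, the Virasoro operator $L_{k-1}$ of $Y$ is the quantization of $z^{-1}\mathsf U^k$ \cite{G2,CGT}. The genus zero constraints always hold \cite{LT}. So the hypothesis of theorem \ref{main} gives the following statement, which is all that we use.
\begin{quote}
(Vir)\quad For every $k\ge0$, the operator $z^{-1}\mathsf U^k$ is a symmetry of the theory of $Y$.
\end{quote}

\begin{lemma}\label{sym}
Let $\ell$ be a symmetry of the theory of $X$, and let $\ff_\epsilon=zM_{\epsilon w}v_\epsilon$ be a first order deformation of $zM1$ in $\mathcal L$. Then
\[
\partial_\epsilon\,d\cF_{\ff_\epsilon}(\ell\,\ff_\epsilon)=-\frac12\str_H\Big(a\mapsto[z^0]\,M^{-1}\ell M\,(z^{-1}w\star a)\Big).
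\]
\end{lemma}

\begin{proof}
In Darboux coordinates, write the Hamiltonian of $\ell$ as $\frac12\mathsf a\,qq+\mathsf b\,qp+\frac12\mathsf c\,pp$. Up to an overall sign, $\mathsf c$ is the block $\ell_{+-}:\cH_-\to\cH_+$ of $\ell$. The coefficient of $\hbar^{-1}$ in $\mathcal Z^{-1}\widehat\ell\mathcal Z$ says that $\ell$ is tangent to $\mathcal L=\{p=d\cF_0\}$. The coefficient of $\hbar^0$ is
\[
(\mathsf bq+\mathsf c\,\partial\cF_0)\,\partial\cF_1+\tfrac12\mathsf c\,\partial\partial\cF_0.
\]
Hence the function
\[
d\cF_\ff(\ell\,\ff)+\tfrac12\str(\ell_{+-}\mathsf G_\ff)
\]
is constant on $\mathcal L$, where $\mathsf G_\ff:\cH_+\to\cH_-$ is the map whose graph is the tangent space at $\ff$.

Let $\pi_+$ be the projection onto $\cH_+$. The projection onto $M_\tau\cH_+$ along $\cH_-$ is $M_\tau\pi_+M_\tau^{-1}$. Therefore
\[
\partial_\epsilon\mathsf G_{\ff_\epsilon}x=M\,[z^{-1}w\star,\pi_+]\,M^{-1}x=M\big(z^{-1}w\star[z^0]M^{-1}x\big).
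\]
This map factors through $H$. The lemma follows from cyclicity of the supertrace, since $[z^0]M^{-1}$ vanishes on $\cH_-$.
\end{proof}

\subsection{The shift operator as a sum of Virasoro operators}

\begin{lemma}\label{exp}
Assume {\rm(Vir)}. The theory of $X$ has a $\C((\lambda^{-1}))[[Q]]$-linear symmetry $\ell$ with the following property. If $h\in\cH$ is homogeneous of degree $k$, then $\ell h=z^{-1}\gamma_k\,\cS^{-1}h$, where $\gamma_k\in\C[[z/\lambda]]$ and
\begin{equation}\label{gamma}
\gamma_k=1-b_k\frac z\lambda+\Big(\frac{b_k^2+b_k}2+\frac r{12}\Big)\frac{z^2}{\lambda^2}+\cdots,\qquad b_k=k-r-\frac{n-1}2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ run over the Chern roots of $E$, put $x=\lambda+\delta$, and define
\[
\log\Gamma=-\sum_\delta\Big(\frac{x\log x-x}z+\frac{\log x}2+\sum_{m\ge1}\frac{B_{2m}}{2m(2m-1)}\frac{z^{2m-1}}{x^{2m-1}}\Big),
\]
\[
\log\Gamma_0=\log\Gamma+\sum_\delta\Big(\frac{x\log\lambda-\lambda}z+\frac{\log\lambda}2\Big).
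\]
By Stirling's expansion, $\Gamma(\lambda+z)=\Gamma(\lambda)/e(\lambda+z)$. The series $\log\Gamma_0$ is $O(\lambda^{-1})$ and has degree zero.

Consider the theory of $Y$ twisted by $E$ and the multiplicative class $\prod(1+\delta/\lambda)^{-1}$. By the quantum Riemann-Roch theorem \cite[Theorem 1]{CG}, its potential is obtained from $\mathcal Z_Y$, up to a constant factor, by applying the quantization of $\Gamma_0^{-1}$. Quantization respects commutators up to constants. Also, the genus $\le1$ part of the transformed potential depends only on the genus $\leq1$ part of the original one. So conjugation by $\Gamma_0^{-1}$ takes symmetries of $Y$ to symmetries of this twisted theory.

Passing from that multiplicative class to $\mathbf e^{-1}$ multiplies the invariants by $\lambda^{r(g-1)+c_1\cdot d}$ and the pairing by $\lambda^{-r}$. This only rescales $\hbar$ and $Q$, and leaves the symmetries unchanged. Thus $z^{-1}\mathsf V^k$ is a symmetry of $X$ for all $k\ge0$, where $\mathsf V=\lambda^{-1}\Gamma_0^{-1}\mathsf U\Gamma_0$. Since $\mathsf V=O(\lambda^{-1})$, the operator
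\[
\ell=\lambda^{-r}z^{-1}\exp\mathsf V
\]
is well defined and is a symmetry.

We now compute it. By homogeneity, $\Gamma_0^{-1}\mathsf U\Gamma_0=\mathsf U+z\lambda\partial_\lambda\log\Gamma_0$. Also
\[
z\lambda\partial_\lambda\log\Gamma_0=z\lambda\partial_\lambda\log\Gamma+r\lambda\log\lambda+c_1(E)+rz/2 .
\]
By \eqref{CY}, the term $c_1(E)$ cancels the term $c_1$ in $\mathsf U$. Put
\[
\mathsf D=z\partial_\lambda+z\partial_\lambda(\log\Gamma),\qquad \deg=z\partial_z+\lambda\partial_\lambda+\mathsf p,\qquad a_0=\frac{n+r-1}2.
\]
Then
\begin{equation}\label{V}
\mathsf V=r\log\lambda+\mathsf D-\frac z\lambda(\deg-a_0).
\end{equation}

Let $h$ have degree $k$, and put
\[
h_t=\frac{\Gamma(\lambda+tz)}{\Gamma(\lambda)}\,h(\lambda+tz),\qquad
\log\gamma(t)=-\int_0^t\frac{k-a_0-rt'}{\lambda/z+t-t'}\,dt' .
\]
Then $h_t$ has degree $k-rt$, and $\partial_th_t=\mathsf Dh_t$. Moreover
\[
(\partial_t-z\partial_\lambda)\log\gamma(t)=-\frac z\lambda(k-rt-a_0).
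\]
The operator $\mathsf V$ commutes with functions of $\lambda$. So \eqref{V} shows that $y_t=\lambda^{rt}\gamma(t)h_t$ satisfies $\partial_ty_t=\mathsf Vy_t$ and $y_0=h$. As a series in $\lambda^{-1}$, $y_t$ has coefficients polynomial in $t$. Hence $y_t=\exp(t\mathsf V)h$.

At $t=1$ we have $h_1=\cS^{-1}h$, so the lemma holds with $\gamma_k=\gamma(1)$. Expanding the integral gives
\[
\log\gamma_k=-b_k\frac z\lambda+\Big(\frac{b_k}2+\frac r{12}\Big)\frac{z^2}{\lambda^2}+\cdots,
\]
which is \eqref{gamma}.
\end{proof}

\subsection{Summing the contributions}

We now prove theorem \ref{main}. The symmetry $\cI_p=\cI_{n-p}$ is part of lemma \ref{pivots}. Let $\ell$ be as in lemma \ref{exp}, let $w=SD$, and put
\[
\ff_\epsilon=zM1+\epsilon\bg=zM_{\epsilon w}v_\epsilon,\qquad v_\epsilon=1+\epsilon z^{-1}(\bS D-w)\in\cH_+ .
\]
We compute both sides of lemma \ref{sym}, multiplied by $\lambda$.

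\emph{The left side.} The two summands of $\ff_\epsilon$ have degrees $1$ and $r+1$. Therefore
\[
\ell\,\ff_\epsilon=z^{-1}\cS^{-1}\ff_\epsilon+\frac{\gamma_1-1}z\,\cS^{-1}\ff_\epsilon+\epsilon\,\frac{\gamma_{r+1}-\gamma_1}z\,MD .
\]

The first term equals
\[
\frac1{e(\lambda+z)}+M'(\lambda+z,z)1+\epsilon z^{-1}MD .
\]
Here $M'(\lambda+z,z)1$ is polynomial in $\lambda$ and has degree $-r$, so it lies in $\cH_-$. So does $z^{-1}MD$. Hence the first term contributes $\lambda\langle\bg^\flat,e(\lambda-\psi)^{-1}\rangle_{1,2}$. By proposition \ref{loc}, this does not depend on $Q$.

For the second term, note that $\cS^{-1}\ff_\epsilon=zM_{\epsilon w}\bS_{\epsilon w}^{-1}v_\epsilon$. By \eqref{DW} and lemma \ref{var}, its contribution is
\[
\frac{b_1}{24}\,\partial_\epsilon\str(S_{\epsilon w}^{-1})=\frac{b_1(r+1)}{24}\,\nu .
\]

For the third term, \eqref{gamma} gives
\[
\frac{\gamma_{r+1}-\gamma_1}z=-\frac r\lambda+\frac{r(2b_1+r+1)}2\,\frac z{\lambda^2}+O(z^2).
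\]
By \eqref{DW}, its contribution is $-r\langle D\rangle_{1,1}-r(2b_1+r+1)\nu/48$.

Since $b_1=(3-n)/2-r$ and $\nu=-\sum\iota_j$, the left side is
\begin{equation}\label{left}
\text{const}-r\langle D\rangle_{1,1}+\Big(\frac{n+r(r+1)}{48}-\frac1{16}+\frac r{24}\Big)\sum_j\iota_j ,
\end{equation}
where the constant does not depend on $Q$.

\emph{The right side.} The map in lemma \ref{sym} is linear over $\C((\lambda^{-1}))[[Q]]$, so we may compute its supertrace in a basis of $W_n$. For $a\in W_n$, the vector $z^{-1}w\star a=z^{-1}SCa$ has degree $n+r$. Put $b=b_{n+r}=(n+1)/2$. Then
\[
\lambda[z^0]M^{-1}\ell M(z^{-1}SCa)=\lambda[z^2]\,\gamma_{n+r}KCa
=\Big(\lambda K_2-bK_1+\Big(\frac{b^2+b}2+\frac r{12}\Big)\lambda^{-1}\Big)Ca .
\]
We apply lemma \ref{traces} and the identity
\[
\binom{n+1-j}2-b(n+1-j)+\frac{b^2+b}2=\frac{(n-2j)^2-1}8 .
\]
The right side becomes
\begin{equation}\label{right}
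\sum_j\Big(\frac{(n-2j)^2}{16}-\frac1{16}+\frac r{24}\Big)\iota_j .
\end{equation}

Equating \eqref{left} and \eqref{right} gives $\langle D\rangle_{1,1}=\text{const}+\sum_j\kappa_j\iota_j$. By the divisor equation, $\langle D\rangle_{1,1}=\text{const}+\theta\sum_{d\neq0}N_{1,d}Q^d$. Taking $D$ ample, we obtain \eqref{formula}. \qed

\section{Mirror formulae for $X=\Tot\big(\bigoplus_{k=1}^rL_k^{-1}\to Y\big)$}

\subsection{The hypergeometric matrices}

We prove theorem \ref{split}. Let $\sum q^dM_d^Y(z)$ be the small fundamental solution of $Y$, so that $M_d^Y(1)=\mathbf M_d^Y$. Put
\[
I(\lambda,z)=\sum_dq^d\prod_{k=1}^r\prod_{i=0}^{L_k\cdot d-1}(\lambda-L_k-iz)\;M_d^Y(z).
\]
Then $\mathbf A=I(-1,1)$ and $\mathbf B=I(0,1)$.

By \cite[Theorem 4.6]{CCIT}, the same modification of the big $J$-function of $Y$ is a family of points of $\mathcal L$, with Novikov variable $q$. Its value at the origin is $zI1$, and its first derivatives there are the columns of $I$. By homogeneity $M^Y_d1=j_dz^{-c_1\cdot d}+O(z^{-c_1\cdot d-1})$. Hence
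\[
I1=1+\tau/z+O(z^{-2}),\qquad\tau=\mathsf m\,(c_1-\lambda).
\]
So the columns of $I$ lie in $M_\tau\cH_+$. By the string and divisor equations,
\begin{equation}\label{birk}
I=M_\tau G=e^{\mathsf m(c_1-\lambda)/z}\,M\,G ,
\end{equation}
where $M$ is evaluated at $Q^d=q^de^{\mathsf mc_1\cdot d}$.

The matrix $G$ is polynomial in $\lambda$ and $z$ and has degree zero. So it preserves each $H^{(\le p)}$, and its diagonal blocks depend on neither $\lambda$ nor $z$. Put $\chi_p=\sum_{p'}(-1)^{p+p'}h^{p,p'}(Y)$. Then \eqref{birk} gives
\[
\piv_pI(\lambda,1)=e^{-\lambda\mathsf m\chi_p}\,\piv_pM(\lambda,1)\,\piv_pG .
\]
Since $M(0,1)-1$ raises the degree, $\piv_pM(0,1)=1$. Comparing $\lambda=-1$ with $\lambda=0$, we find
\begin{equation}\label{ratio}
\frac{\piv_p\mathbf A}{\piv_p\mathbf B}=e^{\mathsf m\chi_p}\,\cI_p .
\end{equation}

For $r\geq2$ we have $\mathsf m=0$, and theorem \ref{split} follows from theorem \ref{main}. For $r=1$ we also use the identity of Libgober and Wood \cite{LW},
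\[
3\sum_p(n-2p)^2\chi_p=\int_Y(nc_n+2c_1c_{n-1}).
\]
It gives $-\sum_p\kappa_p\chi_p=\frac1{24}\int_Y(c_1c_{n-1}-c_n)$, as required. \qed

\begin{remark}
Suppose that $H$ has a basis of homogeneous polynomials $\phi_a(D_1,D_2,\dots)$ in divisor classes. Then the columns of $I$ may be replaced by $\phi_a(D_1+z\theta_{D_1},\dots)\,I1$, since \eqref{birk} still holds by \eqref{div}. In this case only the small $J$-function of $Y$ is needed, and the minors are Wronskians.
\end{remark}

\subsection{Projective spaces}

Let $Y=\PP^n$ and $L_k=\mathcal O(a_k)$. Let $R(w,t)$ and $I_j$ be the series of \cite{Hu}, with $q=e^t$. The integers $n$ and $l$ there are our $n+1$ and $r$.

Up to a unipotent factor, $\mathbf B$ and $\mathbf A$ are the Wronskian matrices of the first $n+1$ Taylor coefficients in $w$ of $R$ and of $w^{-r}\partial_t^rR$. Gaussian elimination on these matrices is the recursion that defines the $I_j$, and $I_j=1$ for $j<r$. So
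\[
\piv_p\mathbf B=I_0\cdots I_p,\qquad\piv_p\mathbf A=I_r\cdots I_{r+p}.
\]
Put $N=n+r+1$. By \cite{Po} we have $I_j=I_{N-j}$ for $0<j<N$, and $\prod_{j=r}^{n+1}I_j=(1-q\prod_k(-a_k)^{a_k})^{-1}$. The sum in theorem \ref{split} becomes
\[
\frac1{48}\sum_{j=r}^{n+1}\big(N-3(N-2j)^2\big)\log I_j .
\]
Pairing $j$ with $N-j$ gives the two cases of \cite[Theorem 1.2]{Hu}.

\subsection{The discriminant of a canonical bundle}

For any $E$ and $h\in H[\lambda,z^{\pm1}][[Q]]$, define, following \cite{IK},
\[
\mathsf F(h)=\sum_{k\ge0}s^k\,\frac{h(\xi+kz)}{\prod_{i=1}^ke(\xi+iz)}.
\]
The map $\mathsf F$ is injective, because a polynomial that vanishes at all the points $\xi+kz$ is zero. It takes $\cS$ to multiplication by $s$, and $\lambda$ to $\xi+zs\partial_s$.

\begin{proposition}\label{disc}
If $E=K_Y$, then $\prod_{p=0}^n\piv_p\mathbf A/\piv_p\mathbf B=\sdet(1+c_1\star_q)^{-1}$.
\end{proposition}

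\begin{proof}
Here $P=Y$ and $\xi=c_1$. Direct substitution gives
\[
\mathsf F(I)=e^{s/z}\sum_dq^ds^{c_1\cdot d}M_d^Y.
\]
Write $c_1\star_q=\sum q^dC_d$. The quantum differential equation of $Y$ and the injectivity of $\mathsf F$ give
\[
\lambda I=\cS I+\sum_dq^d\,\cS^{c_1\cdot d}\,I\,C_d .
\]
Apply $M_\tau^{-1}$, with $\tau$ as in \eqref{birk}, and put $z=0$. We find that the graded map
\[
H[s][[q]]\to H[\lambda][[q]],\qquad s^ka\mapsto S_\tau^k\,G|_{z=0}\,a\qquad(\deg s=1),
\]
takes $s$ to $S_\tau$, and takes $s+\sum q^ds^{c_1\cdot d}C_d$ to $\lambda$. Modulo $q$ it is the substitution $s=\lambda-c_1$, so it is an isomorphism.

Comparing superdeterminants in degree $n$ gives $\sdet(1+c_1\star_q)=\sdet(\lambda S_\tau^{-1})$. Now $S_\tau=e^{\mathsf m}S=e^{\mathsf m}e(\lambda)T$, and $e(\lambda)/\lambda$ is unipotent. The claim follows from lemma \ref{pivots} and \eqref{ratio}.
\end{proof}

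We deduce corollary \ref{low}. By \eqref{ratio}, the ratio $\piv_p\mathbf A/\piv_p\mathbf B$ is unchanged under $p\mapsto n-p$, and for $p=0$ it equals $\varpi$. The weights $\kappa_p$ are
\[
\Big(-\frac16,\ \frac1{12},\ -\frac16\Big)\quad\text{for }n=2,\qquad
\Big(-\frac{11}{24},\ \frac1{24},\ \frac1{24},\ -\frac{11}{24}\Big)\quad\text{for }n=3 .
\]
So the corollary follows from theorem \ref{split} and proposition \ref{disc}. \qed

\appendix

\section{The hypotheses for algebraic GKM manifolds}

Generic semisimplicity implies (Vir) \cite{DZ,Liu}. So corollary \ref{GKM} follows from theorem \ref{main} and the two lemmas below. They are included to make the corollary independent of \cite{Vir}, and we claim no priority for them. For flag varieties see also \cite{LLYZ}.

\begin{lemma}
A concave equivariant bundle $E$ on an algebraic GKM manifold has ample dual.
\end{lemma}

\begin{proof}
On each of the finitely many invariant lines, $E$ is a sum of negative line bundles. Let $L$ be ample on $Y$. For small $\eta>0$, the class $\xi-\eta\rho^*L$ is then nonnegative on every curve lying over an invariant line or a fixed point. This includes all invariant curves of $P$. Every curve degenerates to an invariant effective cycle, so $\xi-\eta\rho^*L$ is nef. Since $\xi+k\rho^*L$ is ample for large $k$, the class $\xi$ is ample.
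\end{proof}

\begin{lemma}
If a torus acts on a smooth projective variety $Y$ with finitely many fixed points, then the big quantum cohomology of $Y$ is generically semisimple.
\end{lemma}

\begin{proof}
There is no odd cohomology. We may assume that the torus is $\C^*$, with parameter $\alpha$. Choose a $\C[\alpha]$-basis $\phi_a$ of the equivariant cohomology, with coordinates $t^a$. Let $C_a=\phi_a\star_t$, a matrix over $\mathcal R=\C[\alpha][[Q,t]]$. We view $\mathcal R$ as a subring of $\mathbf k[[\alpha]]$, where $\mathbf k$ is the fraction field of $\C[[Q,t]]$.

By localization, the quantum algebra splits over $\C[\alpha^{\pm1}][[Q,t]]$. Let $\Xi_{ia}$ be the eigenvalue of $C_a$ on the $i$-th idempotent. Then
\[
\mathfrak d=\det(\mathrm{tr}\,C_aC_b)=(\det\Xi)^2
\]
is a nonzero element of $\mathcal R$. We must show that it does not vanish at $\alpha=0$. Equivalently, we must show that $\partial_\alpha\log\mathfrak d\in\mathbf k[[\alpha]]$.

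By \cite[Theorem 3.14 and its corollaries]{I}, the action has a shift operator $(S+zR+\cdots)\exp(-z\partial_\alpha)$, with matrices over $\mathcal R$, which commutes with all $z\partial_a+C_a$. Its product with the shift operator of the inverse action is a monomial in $Q$. So $S$ is a quantum multiplication, and $\det S$ is a unit of $\mathbf k[[\alpha]]$. The coefficient of $z$ in the commutation relation is
\[
\partial_aS+[C_a,R]+S\,\partial_\alpha C_a=0.
\]
Take diagonal entries in the basis of idempotents, both here and in $\partial_aC_b=\partial_bC_a$. With $S_i$ the eigenvalues of $S$, we get
\[
\partial_\alpha\Xi_{ia}=-S_i^{-1}\partial_aS_i,\qquad\partial_a\Xi_{ib}=\partial_b\Xi_{ia}.
\]

Put $\sigma_k=\sum_{i,a}(\Xi^{-1})_{ai}\,S_i^k\,\partial_aS_i$. The first relation gives $\partial_\alpha\log\mathfrak d=-2\sigma_{-1}$. For $k\ge0$ write $S^{k+1}1=\sum V^b\phi_b$ with $V^b\in\mathcal R$, so that $S_i^{k+1}=\sum_b\Xi_{ib}V^b$. The second relation gives
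\[
(k+1)\sigma_k=\sum_a\partial_aV^a+\frac12\sum_aV^a\,\partial_a\log\mathfrak d .
\]
This lies in $\mathbf k[[\alpha]]$, because $\partial_a$ does not lower the order in $\alpha$. By the Cayley-Hamilton theorem, $\det S\cdot\sigma_{-1}$ is an $\mathcal R$-linear combination of $\sigma_0,\sigma_1,\dots$. Hence $\sigma_{-1}\in\mathbf k[[\alpha]]$.
\end{proof}

\section{The null-correlation bundle and Ap\'ery's numbers}

We prove corollary \ref{apery}. Let $h$ be the hyperplane class of $\PP^3$. The bundle $E^\vee=\mathcal N(2)$ is ample and globally generated, and $e(\lambda)=\lambda^2-4h\lambda+5h^2$.

The variety $P$ is the flag variety of $Sp_4$. Its cohomology is generated by $x_1=h$ and $x_2=\xi-2h$, with relations $x_1^2+x_2^2=x_1^2x_2^2=0$. We give a curve class $\beta$ the weight $Q^{h\cdot\beta}s^{\xi\cdot\beta}$. The two Schubert lines then have weights $q_1=Qs$ and $q_2=s$.

By \cite[Theorem 1.1]{IK}, which requires $r\ge2$ and $E^\vee$ globally generated, $z\mathsf F(M1)$ lies on the cone of $P$. By \eqref{M} and homogeneity, $\mathsf F(M1)=1+O(z^{-2})$. So $\mathsf F(M1)$ is the small $J$-function $J_P$.

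Put $z=1$. Let $\hat x_i=x_i+\theta_{x_i}$, where $\theta_{x_i}$ is the Novikov derivation attached to $x_i$. Thus
\[
[\hat x_1,q_1]=q_1,\qquad[\hat x_2,q_1]=-q_1,\qquad[\hat x_1,q_2]=0,\qquad[\hat x_2,q_2]=q_2 .
\]
From these rules one checks that the Toda operators
\[
\mathsf H_2=\hat x_1^2+\hat x_2^2-2q_1-q_2,\qquad \mathsf H_4=(\hat x_1\hat x_2+q_1)^2+q_2(q_1-\hat x_1^2)
\]
commute. By \cite{Kim}, $\mathsf H_2J_P=0$. So $\mathsf H_4J_P$ is annihilated by $\mathsf H_2$, and its constant term is $x_1^2x_2^2=0$. A power series annihilated by $\mathsf H_2$ is determined by its constant term. Hence $\mathsf H_4J_P=0$.

Let $\vartheta=h+Q\,d/dQ$ and $y_k=(\cS^kM1)|_{\lambda=0}$. Apply $\mathsf F^{-1}$ and put $\lambda=0$. For a polynomial $\Phi$, this turns $s^k\Phi(\hat x_1,\hat x_2)J_P$ into $\Phi(\vartheta,-k-2\vartheta)y_k$. The equations given by $\mathsf H_2$, $s\mathsf H_2$ and $\mathsf H_4$ become
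\[
5\vartheta^2y_0=(1+2Q)y_1,\qquad(5\vartheta^2+4\vartheta+1)y_1=(1+2Q)y_2,
\]
\[
4\vartheta^4y_0-\big(\vartheta^2+Q(4\vartheta^2+5\vartheta+2)\big)y_1+Q(1+Q)y_2=0 .
\]
Eliminating $y_0$ and $y_2$ gives
\[
\big(\vartheta^2-Q(11\vartheta^2+11\vartheta+3)-Q^2(\vartheta+1)^2\big)\,y_1=0 .
\]
This is Ap\'ery's equation for $\zeta(2)$.

We have $y_1=5h^2\,\mathbf M1$. Write $\mathbf M1\equiv A+Bh$ modulo $h^2$. Then $A$ and $A\log Q+B$ are solutions of the scalar equation. In particular
\[
A=\sum_{d\ge0}Q^d\sum_{k=0}^d\binom dk^2\binom{d+k}k.
\]
By \eqref{div}, $\mathbf Mh=\vartheta\mathbf M1$. So $[\mathbf M]_1$ is the Wronskian of the two solutions with respect to $\log Q$, which is $(1-11Q-Q^2)^{-1}$. Therefore
\[
\cI_0=\cI_3=A,\qquad\cI_1=\cI_2=\frac1{(1-11Q-Q^2)\,A}.
\]
Since $\kappa_0=\kappa_3=-3/16$ and $\kappa_1=\kappa_2=1/16$, corollary \ref{apery} follows from theorem \ref{main}. The first two invariants are $N_{1,1}=-1/8$ and $N_{1,2}=7/16$. \qed

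\end{document}
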